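\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{A direct proof of the irreducibility theorem for\\ Arakawa--Suzuki functors on Whittaker modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lev}{\mathfrak{l}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stdH}{\operatorname{std}_{\mathbb{H}}}
\newcommand{\irrH}{\operatorname{irr}_{\mathbb{H}}}
\newcommand{\stdN}{\operatorname{std}_{\mathcal{N}}}
\newcommand{\irrN}{\operatorname{irr}_{\mathcal{N}}}
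\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Brown's theorem that Arakawa--Suzuki functors carry simple Whittaker modules to simple modules of the graded affine Hecke algebra, or to zero, and we identify the images. Irreducibility comes from classical Schur--Weyl duality and a dimension count. The image is then found by following a single weight. We do not use Kazhdan--Lusztig theory, Backelin's functor, contravariant forms, or the corresponding theorem for category $\mathcal O$. The proof applies to every tensor power and to simple modules of every infinitesimal character.
\end{abstract}

\section{Introduction}

Schur--Weyl duality extracts representations of the symmetric group from the tensor powers of $V=\C^n$. Arakawa and Suzuki \cite{AS} showed that tensoring first with a module in category $\mathcal O$ yields representations of the graded affine Hecke algebra, and that the resulting functors respect standard and simple modules. Brown \cite{Br} extended this to Whittaker modules, by comparing the geometric multiplicity formulas on the two sides. This paper gives a direct algebraic proof of Brown's theorem.

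We use the following notation. Let $\g=\mathfrak{gl}_n(\C)$, $G=GL_n(\C)$ and $U=U(\g)$, and let $Z$ be the center of $U$. The case of $\mathfrak{sl}_n(\C)$ is recovered in Remark \ref{sl}. Let $\h$ and $\n$ be the diagonal and the strictly upper triangular matrices. The Weyl group $W$ acts on $\h^*$ by $w\bullet\lambda=w(\lambda+\rho)-\rho$. The stabilizer $W_\lambda$ and the word ``dominant'' refer to this action.

Fix a character $\eta$ of $\n$. The simple roots on whose root spaces $\eta$ is nonzero determine a standard parabolic subalgebra $\p=\lev\oplus\uu$. Its Levi factor $\lev$ has Weyl group $W_\eta$ and center $\z$, and we put $\n_\eta=\n\cap\lev$. Let $\N(\eta)$ be the category of finitely generated, locally $Z$-finite $\g$-modules on which $x-\eta(x)$ is locally nilpotent for all $x\in\n$. We also require the identity matrix to act semisimply. For $N\in\N(\eta)$ and $\lambda\in\h^*$, let $N^{[\lambda]}_{\lambda_\z}$ be the subspace with generalized infinitesimal character that of $\lambda$ and generalized $\z$-weight $\lambda|_\z$. Put
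\[
\Wh_\lambda(N)=\{v\in N^{[\lambda]}_{\lambda_\z}: xv=\eta(x)v\text{ for all }x\in\n_\eta\},
\qquad
F_{\ell,\eta,\lambda}(X)=\Wh_\lambda(X\otimes V^{\otimes\ell}).
\]
The graded affine Hecke algebra $\HH=\HH_\ell$ acts on $F_{\ell,\eta,\lambda}(X)$. Let $P(V^{\otimes\ell})$ be the set of weights of $V^{\otimes\ell}$. The standard and simple modules in the next statement are recalled in Sections \ref{whit} and \ref{hecke}.

\begin{thm*}
For every $\lambda$, the functor $F_{\ell,\eta,\lambda}$ is exact and takes $\N(\eta)$ to finite-dimensional $\HH$-modules. Suppose that $\lambda$ is dominant and integral with $W_\lambda=W_\eta$, and let $\mu\in\h^*$. If $\lambda-\mu\in P(V^{\otimes\ell})$, then
\[
F_{\ell,\eta,\lambda}(\stdN(\mu,\eta))\cong\stdH(\lambda,\mu),\qquad
F_{\ell,\eta,\lambda}(\irrN(\mu,\eta))\cong\irrH(\lambda,\mu).
\]
Otherwise both images are zero.
\end{thm*}

The main theorem of \cite{Br} (Theorem 4.3.4 there) is the statement about simple modules for $\ell=n$ and $\mu\in W\bullet\lambda$. Its proof uses Backelin's functor from category $\mathcal O$ \cite{Ba}, the computation of \cite{AS} for Verma modules, the Kazhdan--Lusztig formulas for both categories, and Zelevinsky's comparison of the underlying varieties \cite{Z85}. For category $\mathcal O$, Suzuki \cite{Su} replaced the geometry by contravariant forms, together with the Zelevinsky--Rogawski theory of standard $\HH$-modules, their lowest $S_\ell$-types and the classification of their quotients. Contravariant forms on standard Whittaker modules are not unique (see \cite{BR}), so that argument does not carry over as it stands. To transport Suzuki's theorem along Backelin's functor instead would require both theories.

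Our proof stays inside $\N(\eta)$ and has two steps. Let $K$ be the maximal submodule of a standard module $M$, and write $F=F_{\ell,\eta,\lambda}$. First, invariant theory shows that every $Z(\lev)$-eigenvector of $F(M)$ outside $F(K)$ generates $F(M)$. Second, the Casimir element shows that a certain explicit weight occurs in $F(M)$ but not in $F(K)$, and that its eigenvectors satisfy the defining relations of $\stdH(\lambda,\mu)$. Nonvanishing, irreducibility and both identifications follow together. The Lie-theoretic input is the basic structure theory listed in Section \ref{facts}. From the representation theory of $\HH$ the proof needs only that unlinked segments commute, and this only to match labels.

Several of the ideas are borrowed. Lemma \ref{count} is a form of a result of Mili\v ci\'c and Soergel \cite[Proposition 5.13]{MS}. We prove it by the dimension count familiar for Verma modules \cite{BG,Jo}. Lemma \ref{inv} is the invariant theory of matrices \cite{Pr}, lifted through a filtration; Brundan and Kleshchev \cite{BK} make a similar lift. Proposition \ref{gen} adapts the principle of Harish-Chandra and Lepowsky--McCollum \cite{LM} that multiplicity spaces of a simple module are simple over the centralizer algebra. The use of an extremal weight is modeled on the highest words of Leclerc \cite{Le} and Kleshchev--Ram \cite{KR}.

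Section \ref{whit} treats Whittaker modules and Section \ref{hecke} treats $\HH$. Section \ref{main} proves the theorem and then translates it into the geometric parameters of \cite{Br}.

\section{The category of Whittaker modules}\label{whit}

For $\mu\in\h^*$ we use the shifted coordinates $\mu_i=(\mu+\rho)(E_{ii})$, which the dot action permutes. The orbits of $W_\eta$ on $\{1,\dots,n\}$ are intervals, called \emph{blocks}. Fix a real matrix $h=\operatorname{diag}(h_1,\dots,h_n)\in\z$ whose entries are constant on blocks and strictly decrease from each block to the next. The roots of $\uu$ are positive on $h$. Complex numbers are ordered lexicographically, by real and then imaginary part. For integral weights only the usual order is needed.

\subsection{Standard and irreducible Whittaker modules}\label{facts}

Let $\xi(\mu)\subset Z$ and $\xi_\eta(\mu)\subset Z(\lev)$ be the maximal ideals attached to the highest weight $\mu$. Define
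\[
Y(\mu)=\big(U(\lev)/U(\lev)\xi_\eta(\mu)\big)\otimes_{U(\n_\eta)}\C_\eta,
\qquad
M(\mu)=\stdN(\mu,\eta)=U\otimes_{U(\p)}Y(\mu),
\]
and let $m_\mu$ be the canonical generator of $M(\mu)$. Let $\mathcal Y$ be the category of $\lev$-modules of finite length whose composition factors have the form $Y(\nu)$. For such a module, $\Wh$ denotes the subspace on which $\n_\eta$ acts by $\eta$. We quote two groups of standard results.

\begin{thm}[Kostant]\label{kostant}
\begin{enumerate}
\item[(1)] Each $Y(\mu)$ is simple, $\dim\Wh Y(\mu)=1$, and $\Wh$ is exact on $\mathcal Y$ \cite[\S\S3--4]{K78}.
\item[(2)] If $D$ is a finite-dimensional $\lev$-module, semisimple over $\h$, then $D\otimes Y(\mu)\in\mathcal Y$ \cite[Theorem 4.6]{K78}.
\item[(3)] If $D$ is a finite-dimensional $G$-module with zero weight space $D_0$, then for the adjoint action on $U$ we have $\dim\big(D\otimes U/U\xi(\mu)\big)^G=\dim D_0$ \cite{K63}.
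\end{enumerate}
\end{thm}

\begin{thm}[{\cite{McD}, \cite[Proposition 2.1, Theorem 2.6, Lemma 5.12]{MS}}]\label{ms}
\begin{enumerate}
\item[(1)] Objects of $\N(\eta)$ have finite length. The category is closed under subquotients and under tensoring with finite-dimensional $G$-modules.
\item[(2)] The module $M(\mu)$ lies in $\N(\eta)$, depends only on $W_\eta\bullet\mu$, and has a unique maximal submodule $K(\mu)$. The quotients $L(\mu)=\irrN(\mu,\eta)=M(\mu)/K(\mu)$ exhaust the simple objects.
\item[(3)] The annihilator of $M(\mu)$ is $U\xi(\mu)$.
\item[(4)] For a finite-dimensional $G$-module $D$, the module $D\otimes M(\mu)$ has a filtration with subquotients $M(\mu+\nu)$, where $\nu$ runs over the weights of $D$ with multiplicity.
\end{enumerate}
\end{thm}

As an $\lev$-module, $M(\mu)=U(\bar\uu)\otimes Y(\mu)$, where $\bar\uu$ is opposite to $\uu$. So $\z$ acts semisimply, and each $\z$-weight space is the tensor product of $Y(\mu)$ with a finite-dimensional module. The largest eigenvalue of $h$ is $\mu(h)$, with eigenspace $Y(\mu)$. This eigenspace is simple and generates $M(\mu)$, so it meets $K(\mu)$ trivially. Hence
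\begin{equation}\label{lower}
\nu(h)<\mu(h)\quad\text{for every composition factor $L(\nu)$ of $K(\mu)$.}
\end{equation}

\subsection{Whittaker vectors}

\begin{prop}\label{exact}
For every $\lambda$, the functor $\Wh_\lambda$ is exact on $\N(\eta)$ and has finite-dimensional values.
\end{prop}

\begin{proof}
Objects have finite length and simple objects are semisimple over $Z$ and $\z$, so $N\mapsto N^{[\lambda]}_{\lambda_\z}$ is exact. By Theorem \ref{kostant}(2) it sends each $M(\mu)$ into $\mathcal Y$. It therefore sends each $L(\mu)$, and then each object, into $\mathcal Y$. Now apply Theorem \ref{kostant}(1).
\end{proof}

From now on we assume that
\begin{equation}\label{hyp}
\lambda_1\ge\dots\ge\lambda_n,\qquad\text{with $\lambda_i=\lambda_j$ exactly when $i$ and $j$ lie in the same block.}
\end{equation}
For integral $\lambda$ this says that $\lambda$ is dominant and $W_\lambda=W_\eta$. We will not need integrality.

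\begin{lem}\label{top}
\begin{enumerate}
\item[(1)] $\Wh_\lambda M(\mu)$ is one-dimensional if $\mu=\lambda$, and zero otherwise. Consequently $\dim\Wh_\lambda(D\otimes M(\mu))=\dim D_{\lambda-\mu}$ for every finite-dimensional $G$-module $D$.
\item[(2)] If $N\in\N(\eta)$ and $v\in\Wh_\lambda(N)$ is an eigenvector of $Z(\lev)$, there is a homomorphism $M(\lambda)\to N$ with $m_\lambda\mapsto v$.
\end{enumerate}
\end{lem}

\begin{proof}
The summand $M(\mu)^{[\lambda]}$ is zero unless the $\mu_i$ are a permutation of the $\lambda_i$. In that case the rearrangement inequality and \eqref{hyp} give $\mu(h)\le\lambda(h)$, with equality only for $\mu=\lambda$. So $M(\mu)^{[\lambda]}_{\lambda_\z}$ is $Y(\lambda)$ for $\mu=\lambda$ and is zero otherwise. With Theorem \ref{ms}(4), this proves (1).

Passing to composition factors, we see that $h$ has no eigenvalue larger than $\lambda(h)$ on $N^{[\lambda]}$, and that all composition factors of the $\lev$-module $N^{[\lambda]}_{\lambda_\z}$ are $Y(\lambda)$. Thus $\uu v=0$ and $\xi_\eta(\lambda)v=0$, and (2) follows from the definition of $M(\lambda)$.
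\end{proof}

\begin{lem}\label{count}
Let $D$ be a finite-dimensional $G$-module. Every vector of $\Wh_\lambda(D\otimes M(\lambda))$ has the form $\sum_k c_k\otimes u_km_\lambda$ with $\sum_k c_k\otimes u_k\in(D\otimes U)^G$.
\end{lem}

\begin{proof}
An invariant $\sum c_k\otimes u_k$ defines a $\g$-homomorphism $M(\lambda)\to D\otimes M(\lambda)$ by $m\mapsto\sum c_k\otimes u_km$. Its value at $m_\lambda$ lies in $\Wh_\lambda(D\otimes M(\lambda))$. This value is zero only if the homomorphism is zero, that is, only if the invariant lies in $D\otimes U\xi(\lambda)$. By complete reducibility, the values therefore form a subspace isomorphic to $(D\otimes U/U\xi(\lambda))^G$. This has dimension $\dim D_0$ by Theorem \ref{kostant}(3). So does $\Wh_\lambda(D\otimes M(\lambda))$, by Lemma \ref{top}(1).
\end{proof}

\section{Graded affine Hecke algebra modules}\label{hecke}

\subsection{Standard modules and multisegments}

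The algebra $\HH$ is $\C[S_\ell]\otimes\C[x_1,\dots,x_\ell]$ as a vector space. Both factors are subalgebras, and the simple transpositions $s_p$ satisfy
\begin{equation}\label{rel}
s_px_p-x_{p+1}s_p=1,\qquad s_px_k=x_ks_p\quad(k\ne p,p+1).
\end{equation}
A \emph{weight} of an $\HH$-module is a joint eigenvalue of $x_1,\dots,x_\ell$. We view it as a word of length $\ell$.

Suppose $\lambda-\mu\in P(V^{\otimes\ell})$, so that the numbers $\ell_i=\lambda_i-\mu_i$ are nonnegative integers with sum $\ell$. The \emph{segments} of $(\lambda,\mu)$ are
\[
\Delta_i=[\mu_i,\lambda_i-1]=(\mu_i,\mu_i+1,\dots,\lambda_i-1),\qquad 1\le i\le n.
\]
The nonempty ones form a multisegment $\delta_{\lambda,\mu}$. Let $\zeta$ be the concatenation $\Delta_1\cdots\Delta_n$. Let $I=(i_1\le\dots\le i_\ell)$ be the sequence containing each $i$ exactly $\ell_i$ times, so that the letter $\zeta_k$ comes from $\Delta_{i_k}$. The standard module $\stdH(\lambda,\mu)$ is generated by a vector $\mathbf 1$ with defining relations
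\begin{equation}\label{std}
x_k\mathbf 1=\zeta_k\mathbf 1\quad(1\le k\le\ell),\qquad s_p\mathbf 1=-\mathbf 1\quad\text{whenever }i_p=i_{p+1}.
\end{equation}
It is induced from a character of a parabolic subalgebra, and has dimension $\ell!/\prod_i\ell_i!=\dim(V^{\otimes\ell})_{\lambda-\mu}$. Its unique simple quotient is denoted $\irrH(\lambda,\mu)$. The uniqueness will be reproved below.

Two segments are \emph{linked} if their union is a segment different from both. Exchanging adjacent unlinked segments does not change the induced module up to isomorphism (\cite{Z80}; see \cite[\S2.4]{CW} for $\HH$). So $\stdH(\lambda,\mu)$ depends only on $\delta_{\lambda,\mu}$, and agrees with the module obtained by ordering the segments by decreasing midpoint, as in \cite{Br}. In particular it depends only on $W_\eta\bullet\mu$.

A \emph{path} from a weight $\nu$ is a sequence $J=(j_1,\dots,j_\ell)$ with $\nu+\epsilon_{j_1}+\dots+\epsilon_{j_\ell}=\lambda$. Its $k$th step raises coordinate $j_k$ by one. The \emph{word} of $J$ has as its $k$th letter the value of coordinate $j_k$ just before that step. For example, $I$ is a path from $\mu$ with word $\zeta$.

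\begin{lem}\label{words}
Suppose that $\lambda-\mu\in P(V^{\otimes\ell})$ and that the $\mu_i$ weakly decrease within each block.
\begin{enumerate}
\item[(1)] If $\zeta$ is the word of a path from $\nu$, then $\nu(h)\ge\mu(h)$.
\item[(2)] If $i_p=i_{p+1}$, the word $s_p\zeta$ obtained by exchanging $\zeta_p$ and $\zeta_{p+1}$ is not the word of a path from $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be a path from $\nu$ whose word $\zeta'$ is $\zeta$, or is $s_p\zeta$ with $i_p=i_{p+1}$. In both cases $\zeta'_q\in\Delta_{i_q}$ for all $q$. Given $k$, let $q\ge k$ be the last step with $j_q=j_k$. Then
\[
\lambda_{j_k}=\zeta'_q+1\le\lambda_{i_q}\le\lambda_{i_k}.
\]
Hence $h_{j_k}\le h_{i_k}$. Summing over $k$ gives $(\lambda-\nu)(h)\le(\lambda-\mu)(h)$, which proves (1).

Now let $\nu=\mu$ and $\zeta'=s_p\zeta$. The two sums are equal, so $j_k$ and $i_k$ lie in the same block for every $k$. The first $p-1$ letters of the two words agree. So after $p-1$ steps, $I$ and $J$ have produced the same multiset of coordinates in each block. Put $i=i_p$ and $a=\zeta_p$, and consider the block of $i$ after $p-1$ steps of $I$. The coordinates before the $i$th equal $\lambda_i\ge a+2$, the $i$th equals $a$, and the later ones are at most $\mu_i\le a$. None equals $a+1$. But step $p$ of $J$ takes place in this block and has letter $a+1$, a contradiction.
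\end{proof}

\subsection{The action of $\HH$ on $X\otimes V^{\otimes\ell}$}

Put $E=V^{\otimes\ell}$ and $A=U\otimes\End E$. The algebra $A$ acts on $X\otimes E$ for every $\g$-module $X$. Number the tensor factors $0,\dots,\ell$, and let $\Omega_{jk}\in A$ be $\sum_{a,b}E_{ab}\otimes E_{ba}$ placed in factors $j$ and $k$. For $j,k\ge1$ this is the flip of those factors. As in \cite{AS,Su}, the formulas
\[
s_p\mapsto-\Omega_{p,p+1},\qquad x_k\mapsto\frac{n-1}2+\sum_{0\le j<k}\Omega_{jk}
\]
define a homomorphism $\HH\to A^G$. Thus $\HH$ acts on $X\otimes E$, naturally in $X$ and commuting with $\g$. The Casimir element $C=\sum E_{ab}E_{ba}$ acts on $V$ by $n$. So if $C_k$ denotes its diagonal action on the factors $0,\dots,k$, then
\begin{equation}\label{cas}
x_k=\tfrac12(C_k-C_{k-1}-1).
\end{equation}

\begin{lem}\label{inv}
The algebra $A^G$ is generated by $Z\otimes1$ and the image of $\HH$.
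\end{lem}

\begin{proof}
Filter $A$ by the degree in $U$. The trace form identifies the associated graded algebra with the algebra of polynomial maps $\g\to\End E$. The symbol of $x_k$ sends $T\in\g$ to $T$ acting in factor $k$. Every homogeneous map of degree $d$ is a partial trace over the last $d$ factors,
\[
T\longmapsto\tr_{V^{\otimes d}}\big(\tau\circ(1_E\otimes T^{\otimes d})\big),\qquad\tau\in\End(V^{\otimes(\ell+d)}).
\]
For an invariant map we may take $\tau$ invariant, by complete reducibility. By Schur--Weyl duality $\tau$ is then a linear combination of permutations. For a single permutation, tracing along its cycles gives
\[
T\longmapsto\prod_r\tr(T^{b_r})\cdot(T^{a_1}\otimes\dots\otimes T^{a_\ell})\,w
\]
for some exponents $a_k,b_r$ and some $w\in S_\ell$. Up to sign, this is the symbol of $zx_1^{a_1}\cdots x_\ell^{a_\ell}w$, where $z\in Z$ has symbol $\prod_r\tr(T^{b_r})$. The lemma follows by induction on the degree.
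\end{proof}

\section{Main results}\label{main}

\subsection{Arakawa--Suzuki functors for Whittaker modules}

Write $F=F_{\ell,\eta,\lambda}$. Since $\HH$ acts on $X\otimes E$ by natural $\g$-endomorphisms, Proposition \ref{exact} shows that $F$ is an exact functor from $\N(\eta)$ to finite-dimensional $\HH$-modules, whether or not \eqref{hyp} holds. The algebra $Z(\lev)$ also acts on $F(X)$, and commutes with $\HH$.

\begin{lem}\label{weights}
The weights of $F(M(\mu))$ are the words of the paths from $\mu$.
\end{lem}

\begin{proof}
Apply Theorem \ref{ms}(4) to one factor $V$ at a time. This filters $M(\mu)\otimes E$ with subquotients $M(\mu+\epsilon_{j_1}+\dots+\epsilon_{j_\ell})$, one for each sequence $J$. The element $C$ acts on $M(\nu)$ by $\sum\nu_i^2-|\rho|^2$. So $C_k$ acts by scalars on the subquotients of the coarser filtration obtained after $k$ factors, and therefore preserves the final filtration. If step $k$ of $J$ raises a coordinate from $a$ to $a+1$, then by \eqref{cas} the element $x_k$ acts on the subquotient indexed by $J$ as $\frac12((a+1)^2-a^2-1)=a$. By Lemma \ref{top}(1), $\Wh_\lambda$ sends this subquotient to a line if $J$ is a path, and to zero otherwise.
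\end{proof}

\begin{prop}\label{gen}
If $v\in F(M(\mu))$ is an eigenvector of $Z(\lev)$ and $v\notin F(K(\mu))$, then $\HH v=F(M(\mu))$.
\end{prop}

\begin{proof}
Lemma \ref{top}(2) gives $\varphi:M(\lambda)\to M(\mu)\otimes E$ with $\varphi(m_\lambda)=v$. Let $G$ act on $\End E$ by conjugation, and consider the $\g$-homomorphism
\[
\pi:\End E\otimes M(\lambda)\longrightarrow M(\mu)\otimes E,\qquad c\otimes m\longmapsto(1\otimes c)\varphi(m).
\]
Its image is stable under $1\otimes\End E$, so it equals $X\otimes E$ for a subspace $X\subseteq M(\mu)$. It is also stable under $\g$, so $X$ is a submodule. The image contains $v$, which does not lie in $K(\mu)\otimes E$. Hence $\pi$ is surjective, and by exactness so is $\Wh_\lambda(\pi)$.

Let $\iota:U\to A$ be the diagonal action. By Lemma \ref{count}, every vector of $F(M(\mu))$ has the form
\[
\pi\Big(\sum_kc_k\otimes u_km_\lambda\Big)=\sum_k(1\otimes c_k)\,\iota(u_k)\,v,\qquad\sum_kc_k\otimes u_k\in(\End E\otimes U)^G.
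\]
The map $c\otimes u\mapsto(1\otimes c)\iota(u)$ is $G$-equivariant, so this vector lies in $A^Gv$. Since $Z$ acts on $M(\mu)$ by scalars, Lemma \ref{inv} gives $A^Gv=\HH v$.
\end{proof}

\subsection{Images of standard and irreducible modules}

\begin{thm}\label{thm}
Assume \eqref{hyp}. If $\lambda-\mu\notin P(V^{\otimes\ell})$, then $F(M(\mu))=F(L(\mu))=0$. Otherwise $F(M(\mu))\cong\stdH(\lambda,\mu)$, this module has a unique simple quotient, and $F(L(\mu))\cong\irrH(\lambda,\mu)$.
\end{thm}

\begin{proof}
By Lemma \ref{top}(1), $\dim F(M(\mu))=\dim E_{\lambda-\mu}$, which gives the first assertion. Suppose that $\lambda-\mu\in P(V^{\otimes\ell})$. The statement depends only on $W_\eta\bullet\mu$, so we may assume that the $\mu_i$ weakly decrease within each block.

By Lemma \ref{weights}, $\zeta$ is a weight of $F(M(\mu))$. Choose an eigenvector $v$ of $Z(\lev)$ in the $\zeta$-eigenspace. By \eqref{lower}, the module $F(K(\mu))$ is filtered by quotients of modules $F(M(\nu))$ with $\nu(h)<\mu(h)$. By Lemmas \ref{weights} and \ref{words}(1), none of these has the weight $\zeta$. Hence $v\notin F(K(\mu))$, and $v$ generates $F(M(\mu))$ by Proposition \ref{gen}.

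Suppose $i_p=i_{p+1}$. Put $a=\zeta_p$, so that $\zeta_{p+1}=a+1$, and let $v'=(1+s_p)v$. The relations \eqref{rel} give
\[
x_pv'=(a+1)v',\qquad x_{p+1}v'=av',\qquad x_kv'=\zeta_kv'\quad(k\ne p,p+1).
\]
But $s_p\zeta$ is not a weight of $F(M(\mu))$, by Lemmas \ref{weights} and \ref{words}(2). So $v'=0$, and $v$ satisfies the relations \eqref{std}. The resulting surjection $\stdH(\lambda,\mu)\to F(M(\mu))$ is an isomorphism, because the dimensions agree.

Finally, $Z(\lev)$ commutes with $\HH$ and acts on the generator $v$ by scalars, so it acts on all of $F(M(\mu))$ by scalars. Proposition \ref{gen} now shows that every vector outside the proper submodule $F(K(\mu))$ is a generator. Thus $F(K(\mu))$ is the unique maximal submodule, and the quotient by it is $F(L(\mu))$.
\end{proof}

\begin{rem}\label{sl}
To obtain the theorem for $\mathfrak{sl}_n(\C)$, let the identity matrix act on $X$ by zero, and extend $\mu$ and $\lambda$ to take the values $0$ and $\ell$ on it. The identity acts on $X\otimes E$ by $\ell$, so this changes neither the functor nor the condition $\lambda-\mu\in P(V^{\otimes\ell})$. The operators $\Omega_{jk}$ are still formed from $\mathfrak{gl}_n$, as they must be for $s_p$ to act as an involution.

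The Hecke algebra of the root datum of $SL_\ell$ is the subalgebra $\HH'$ generated by $S_\ell$ and the differences $x_p-x_{p+1}$. We have $\HH=\HH'\otimes\C[x_1+\dots+x_\ell]$, and the second factor acts by scalars on standard modules. So the theorem holds equally for $\HH'$.

Now take $\ell=n$, and let ${}_\eta y_\lambda$ be the longest element of $W_\eta yW_\lambda$. Then $L(y\bullet\lambda)=L({}_\eta y_\lambda\bullet\lambda)$, and Theorem \ref{thm} gives the statement of \cite{Br}:
\[
F_{n,\eta,\lambda}(\irrN(y\bullet\lambda,\eta))\cong
\begin{cases}
\irrH(\lambda,{}_\eta y_\lambda\bullet\lambda)&\text{if }\lambda-{}_\eta y_\lambda\bullet\lambda\in P(V^{\otimes n}),\\
0&\text{otherwise.}
\end{cases}
\]
\end{rem}

\begin{cor}
Every simple module of $\HH_n$ (or of $\HH'_n$) is the image of a simple Whittaker module under some $F_{n,\eta,\lambda}$.
\end{cor}

\begin{proof}
By Zelevinsky's classification \cite{Z80}, the module is the simple quotient of the standard module of a multisegment with $n$ letters. For each of its segments $[a,b]$, adjoin the empty segments $[c,c-1]$ for $c=a+1,\dots,b$. There are now $n$ segments. List them by decreasing right end as $[\mu_i,\lambda_i-1]$, choose $\eta$ so that \eqref{hyp} holds, and apply Theorem \ref{thm}. The $\mu_i$ are a permutation of the $\lambda_i-1$. For $\HH'_n$ we may first translate the letters to have sum zero, and then $\mu\in W\bullet\lambda$ as weights of $\mathfrak{sl}_n(\C)$.
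\end{proof}

\subsection{Geometric parameters}

The theorem is also stated in \cite{Br} in terms of orbits. This is a relabeling by means of Zelevinsky's correspondence \cite{Z85}, which we check for completeness.

Let $\ell=n$, let $\lambda$ be a dominant integral weight of $\mathfrak{sl}_n(\C)$ with $W_\lambda=W_\eta$, and let $\sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$ be the traceless matrix corresponding to $\lambda+\rho$. By Remark \ref{sl}, $\lambda-y\bullet\lambda\in P(V^{\otimes n})$ if and only if $\sigma_{y^{-1}(i)}\le\sigma_i+1$ for all $i$, and the segments are then $[\sigma_{y^{-1}(i)},\sigma_i]$. Let $V_{\ge c}$ be the sum of the eigenspaces of $\sigma$ with eigenvalue at least $c$, and let $P$ be the stabilizer of this flag. The module $L(y\bullet\lambda)$ is labeled by the orbit $\mathcal Q_y=PyP/P$.

Consider an orbit of the centralizer of $\sigma$ on $\g_1=\{N:[\sigma,N]=N\}$. It contains a matrix $N$ which arranges the standard basis into Jordan chains $v_a\mapsto v_{a+1}\mapsto\dots\mapsto v_b\mapsto0$, with $\sigma v_c=cv_c$. The orbit labels the simple $\HH$-module whose multisegment consists of these $[a,b]$. Send the orbit to the $P$-orbit of the flag $(1+N^t)V_{\ge\bullet}$. The map $\Psi$ of \cite{Br} is the inverse of this map on its image, and is $0$ elsewhere.

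\begin{prop}
We have $\Psi(\mathcal Q_y)\ne0$ if and only if $\lambda-y\bullet\lambda\in P(V^{\otimes n})$, and then $\Psi(\mathcal Q_y)$ has multisegment $\delta_{\lambda,y\bullet\lambda}$. Hence $F(\irrN(\mathcal Q))\cong\irrH(\Psi(\mathcal Q))$ if $\Psi(\mathcal Q)\ne0$, and $F(\irrN(\mathcal Q))=0$ otherwise.
\end{prop}

\begin{proof}
Given a flag $V'_{\ge\bullet}$ in $G/P$, choose a basis adapted to both $V'_{\ge\bullet}$ and $V_{\ge\bullet}$. To each basis vector attach the largest $a$ and $b$ such that it lies in $V'_{\ge a}\cap V_{\ge b}$. The multiset of pairs $(a,b)$ classifies the $P$-orbit. For $\mathcal Q_y$ the pairs are $(\sigma_{y^{-1}(i)},\sigma_i)$. For $(1+N^t)V_{\ge\bullet}$, a Jordan chain contributes the vectors $v_b$ and $v_c+v_{c-1}$ for $a<c\le b$, with pairs $(a,b)$ and $(c,c-1)$. So if $\mathcal Q_y$ is the image of the orbit of $N$, then $\sigma_{y^{-1}(i)}\le\sigma_i+1$ for all $i$, and the nonempty segments are those of $N$.

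Conversely, assume these inequalities. The number of segments containing $c$ is
\[
\#\{i:\sigma_{y^{-1}(i)}\le c\}-\#\{i:\sigma_i<c\}=\#\{i:\sigma_i=c\}.
\]
So $\delta_{\lambda,y\bullet\lambda}$ is the multisegment of an orbit in $\g_1$. The image of that orbit has the same pairs with $a\le b$ as $\mathcal Q_y$. In both cases the other pairs have the form $(b+1,b)$. They also agree, because the second entries of all pairs run through the $\sigma_i$. The last assertion is now Theorem \ref{thm}.
\end{proof}

\end{document}
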